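\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{{\bf\Gamma}}
\newcommand{\Sig}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\ana}{{\bf\Sigma}^1_1}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vp}{\varphi}
\newcommand{\lL}{{\tt L}}
\newcommand{\lR}{{\tt R}}
\newcommand{\lE}{{\tt e}}
\newcommand{\step}{\medskip\noindent$\bullet$ }
\spnewtheorem{Rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\title{The open set condition allows limit sets of any Borel rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The limit set of a countable iterated function system is always analytic. Mauldin and Urba\'nski showed that it is $F_{\sigma\delta}$ if the system is conformal and satisfies the open set condition and the cone condition \cite{MU96}. Overlapping systems with much more complicated limit sets are known from the theory of $\om$-powers \cite{Fin03,FL07}. It remained to decide whether the open set condition alone makes the limit set Borel.

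We show that it does not. In each dimension $d\geq 2$, a system of homotheties satisfying the open set condition on a connected seed can have a limit set which is complete analytic, or $\Sig\xi$-complete, or $\Pii\xi$-complete, for any countable $\xi\geq 3$. If $d\geq 3$, the seed can be a closed topological ball which misses the density form of the cone condition by as little as one wishes. The plane behaves differently: there the limit set is always $\Pii5$ if the interior of the seed has finitely many components, and $F_{\sigma\delta}$ if the seed is a closed Jordan domain.
\end{abstract}

\section{Introduction}

Iterated function systems with countably many maps describe continued fractions, parabolic systems and many induced dynamical systems \cite{MU96,MU03}. Such a system is a family $(\vp_i)_{i\in I}$ of contractions of a compact set $X$, its seed, and the main object attached to it is the limit set
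$$J=\bigcup_{(i_n)\in I^\om}\ \bigcap_{n\in\om}\ \vp_{i_0}\circ\dots\circ\vp_{i_n}[X].$$
This set is compact when $I$ is finite \cite{Hut81}. When $I$ is infinite, the definition only shows that it is analytic.

Mauldin and Urba\'nski \cite{MU96} developed the theory of conformal systems on a connected seed $X\subseteq\R^d$ under two geometric hypotheses. The open set condition says that the pieces $\vp_i[X]$ have disjoint interiors. The cone condition forbids cusps on the boundary of $X$, and can be weakened to a positive lower bound for the density of $X$ at its points. Together they imply that each point lies in finitely many pieces, so that $J$ is $F_{\sigma\delta}$. This is the usual way to see that $J$ is Borel, see also \cite{Kae03}. What happens without the cone condition is a question which, as far as we know, goes back to \cite{MU96} and has stayed open:

\begin{quote}
{\it If a conformal system satisfies the open set condition, must its limit set be Borel? When it is Borel, how large can its rank be?}
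\end{quote}

The closest earlier results concern infinite words. Finkel found a language $V$ whose $\om$-power $V^\om$ is not Borel \cite{Fin03}, and Finkel and Lecomte obtained complete $\om$-powers for all the classes $\Sig\xi$ and $\Pii\xi$ \cite{FL07}; see the survey \cite{FL20}. An $\om$-power is the limit set of a family of homotheties of a Cantor set, so these theorems give complicated limit sets when overlaps are allowed. They do not give the open set condition. Indeed this condition forces the maps to generate a free semigroup, which the languages built in \cite{FL07} for $\xi\geq 3$ do not. Moreover, the question requires a connected seed containing infinitely many similar copies of itself, with disjoint interiors and a common point.

We answer the question in every dimension. If $d=1$, the seed is an interval and the cone condition holds. If $d\geq 2$, the limit set can be non-Borel, and it can be complete for any of the classes $\Sig\xi$, $\Pii\xi$ with $\xi\geq 3$. For $d\geq 3$ this happens on a topological ball whose density tends to $0$ as slowly as we like. For $d=2$ it happens on a Peano continuum. We also prove that a planar seed whose interior has finitely many components only gives limit sets of Borel rank at most $5$.

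Section 2 fixes the notation and contains a lemma on topological balls. Section 3 contains the construction, followed by the planar bound.

\section{Topology and limit sets}

If $\Lambda$ is a countable alphabet, then $\Lambda^{<\om}$ and $\Lambda^\om$ are the sets of finite and of infinite words over $\Lambda$. We identify an integer $k$ with $\{0,\dots,k-1\}$. The empty word is $\emptyset$, the length of $u$ is $|u|$, and $\gamma|n$ is the prefix of length $n$ of $\gamma$. We write $u\preceq v$ if $u$ is a prefix of $v$, and $u\prec v$ if it is a proper prefix. The sets $N_u:=\{\gamma\in\Lambda^\om\mid u\prec\gamma\}$ form a basis of clopen sets of $\Lambda^\om$. If $V$ is a set of non-empty finite words, then $V^*$ is the set of finite concatenations of words of $V$, including $\emptyset$, and $V^\om$ is the set of infinite ones. We say that $V$ is a {\bf code} if the sets $vV^*$, $v\in V$, are pairwise disjoint. The set $P_\infty\subseteq 2^\om$ of words with infinitely many $1$'s is homeomorphic to the Baire space.

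We refer to \cite{Kec95} for the Borel classes $\Sig\xi$, $\Pii\xi$ and the class $\ana$ of analytic sets. In particular, $\Pii3$ is the class of $F_{\sigma\delta}$ sets. Throughout the paper,
$$\Ga\ \mbox{ is one of the classes }\ \ana,\ \Sig\xi,\ \Pii\xi,\quad 3\leq\xi<\om_1.$$
These classes contain $\Pii2$ and are closed under finite unions and intersections. They are preserved under images by continuous injections defined on compact spaces. A subset $A$ of a Polish space is {\bf $\Ga$-complete} if $A\in\Ga$ and each $\Ga$ subset of $2^\om$ is a continuous preimage of $A$. There are $\Ga$-complete subsets of $2^\om$. A $\ana$-complete set is not Borel, and a $\Sig\xi$-complete or $\Pii\xi$-complete set has Borel rank exactly $\xi$.

\begin{definition}
A {\bf seed} is a non-empty compact connected set $X\subseteq\R^d$ which is the closure of its interior. A {\bf system} on $X$ is a non-empty countable family $(\vp_i)_{i\in I}$ of injections of $X$ into itself, with a common Lipschitz constant smaller than $1$. It satisfies the {\bf open set condition} if the sets $\vp_i[\Int X]$ are pairwise disjoint subsets of $\Int X$.
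\end{definition}

For $\sigma=i_0\dots i_{n-1}\in I^{<\om}$ we put $\vp_\sigma:=\vp_{i_0}\circ\dots\circ\vp_{i_{n-1}}$. The limit set $J$ is defined as in the introduction. It is a continuous image of $I^\om$. A {\bf subsystem} is a non-empty subfamily, and it inherits the open set condition. Our examples consist of homotheties $q\mapsto\lambda q+b$ with $0<\lambda<1$, for which the conformality and bounded distortion hypotheses of \cite{MU96} are trivially satisfied.

We write $\vol$ for the Lebesgue measure and $B(q,r)$ for the open ball of the supremum norm. The density form of the cone condition asks for some $\kappa>0$ with
\begin{equation}\label{dens}
\vol(B(q,r)\cap\Int X)\geq\kappa\, r^d\qquad\mbox{for all }q\in X\mbox{ and all small }r>0.
\end{equation}
Consider a system of homotheties satisfying (\ref{dens}) and the open set condition. Comparing volumes in a small ball shows that a point lies in at most $2^d/\kappa$ of the sets $\vp_\sigma[X]$, $\sigma\in I^n$. By K\"onig's lemma, $J=\bigcap_n\bigcup_{\sigma\in I^n}\vp_\sigma[X]$, and so $J\in\Pii3$.

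A {\bf $k$-ball} is a subset of $\R^k$ homeomorphic to the closed Euclidean unit ball. By invariance of domain, such a homeomorphism matches the interiors. In particular a $k$-ball is a seed.

\begin{lemma}\label{lens}
Let $\Omega$ be a $k$-ball, and let $F_0\leq F_1$ be continuous functions on $\Omega$ with $F_0<F_1$ on $\Int\Omega$. Then $\{(p,z)\in\Omega\times\R\mid F_0(p)\leq z\leq F_1(p)\}$ is a $(k+1)$-ball.
\end{lemma}

\noindent{\bf Proof.} We may assume that $\Omega$ is the Euclidean unit ball, so that $E:=\{F_0=F_1\}$ is a compact subset of the sphere. Put $\psi(p):=\min_{\zeta\in E}(1-\langle p,\zeta\rangle)$, or $\psi:=1$ if $E$ is empty. This function is continuous, concave and non-negative, and it vanishes exactly on $E$. Thus $\{(p,z)\in\Omega\times\R\mid 0\leq z\leq\psi(p)\}$ is compact and convex with non-empty interior, hence a $(k+1)$-ball. This set and the set in the statement are both homeomorphic to the quotient of $\Omega\times[0,1]$ in which each segment $\{p\}\times[0,1]$, $p\in E$, is collapsed to a point.\hfill$\square$

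\section{Main result}

Let us say that a system is {\bf universal} if, for each of the classes $\Ga$, it has a subsystem whose limit set is $\Ga$-complete.

\begin{theorem}\label{main}
(a) Let $d\geq 3$, and let $\eta:(0,1]\to(0,\infty)$ tend to $0$ at $0$. There are a $d$-ball $X$ and a universal system of homotheties on $X$ satisfying the open set condition, such that for some $R>0$
$$\vol(B(q,r)\cap\Int X)\geq\eta(r)\,r^d\qquad\mbox{for all }q\in X\mbox{ and }0<r\leq R.$$
(b) There are a locally connected seed $X\subseteq\R^2$ and a universal system of homotheties on $X$ satisfying the open set condition.
\end{theorem}

Thus the constant $\kappa$ in (\ref{dens}) cannot be replaced by any function tending to $0$. For the Borel classes we need the following theorem of Kuratowski \cite{Kur66}, in the form recalled in \cite{FL07}.

\begin{theorem}\label{kur}
Let $1\leq\xi<\om_1$ and $M\in\Pii{\xi+1}(2^\om)$. Then $M$ is the image of a relatively closed set $C\subseteq P_\infty$ under a continuous bijection $f$ which sends the open subsets of $C$ to $\Sig\xi$ subsets of the space $M$.
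\end{theorem}

The proof of Theorem \ref{main} has two halves. In the first one we build a language $V$ having sublanguages with complete $\om$-powers. Three devices used there are due to Finkel and Lecomte \cite{FL07}. They coded the state of a transition system by the place where a word is cut, applied Theorem \ref{kur} to control the set accepted from each state, and computed the complexity on a countable family of disjoint compact sets. The presentation of Borel sets by such transition systems is due to Arnold \cite{Arn83}.

Here the letters also act on the real line, and $V$ is arranged so that two words of $V$, one of which is a prefix of the other, determine non-overlapping intervals. In the second half we turn this action into a family of Lipschitz surfaces in $\R^3$ which is invariant under the homotheties. The seed is the union of an interval of these surfaces, and pieces which touch each other use non-overlapping subintervals.

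\bigskip\noindent{\bf Proof of Theorem \ref{main}.}

\step {\it The action on the line.} Let $\Lambda:=\{0,1,\lL,\lR,\lE\}$, and for $\theta\in\R$ put
$$g_0(\theta)=g_1(\theta):=4\theta,\quad g_\lL(\theta):=\theta+1,\quad g_\lR(\theta):=\theta-1,\quad g_\lE(\theta):=\theta.$$
We extend this to words by $g_\emptyset:={\rm id}$ and $g_{uv}:=g_v\circ g_u$. The set $D_u:=g_u^{-1}([0,1])$ is a non-degenerate compact interval.

Let $h(\theta):=\theta/(1+|\theta|)$, an increasing homeomorphism from $\R$ onto $(-1,1)$. Let $\varepsilon_k$ be the least value of $h(g_u(1))-h(g_u(0))$, where $u$ ranges over the words with at most $k$ letters different from $\lE$. These words give finitely many maps $g_u$, so $0<\varepsilon_k<2$. We put $r_n:=25^{-n}$ and fix integers $1\leq m_0<m_1<\dots$ For (b) they are arbitrary. For (a) we take them so large that
\begin{equation}\label{mn}
\eta(r)\leq 25^{-d}\,\varepsilon_{n+1}\qquad\mbox{whenever }r\leq r_{m_n-1}.
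\end{equation}

\step {\it The language $V$.} With $\alpha\in2^\om$ we associate the word
$$\hat\alpha:=\alpha(0)\ \lR^{4}\,\lL^{4}\ \alpha(1)\ \lR^{4^2}\lL^{4^2}\ \alpha(2)\ \lR^{4^3}\lL^{4^3}\dots$$
Let $t\in4^{<\om}$ have length $j$. We denote by $k(t)<4^j$ the integer written $t$ in base $4$, most significant digit first, and by $\bar t\in2^{<\om}$ the word obtained by reducing the digits of $t$ modulo $2$. Put $p_\emptyset:=\emptyset$ and, if $j\geq1$,
$$p_t:=\bar t(0)\ \lR^{4}\lL^{4}\ \dots\ \bar t(j-2)\ \lR^{4^{j-1}}\lL^{4^{j-1}}\ \bar t(j-1)\ \lR^{k(t)}.$$
Let $n(t):=|p_t|$. Then $p_t=\hat\alpha|n(t)$ whenever $\bar t\prec\alpha$. The map $t\mapsto n(t)$ is injective, since $|s|<|t|$ implies $n(s)<n(t)$, and $k$ is injective on the words of a given length. Moreover
\begin{equation}\label{gp}
g_{p_t}(\theta)=4^{|t|}\theta-k(t).
\end{equation}

A {\bf block} is a word $\langle n,a\rangle:=\lE^{m_n}a$, where $n\in\om$ and $a\in\Lambda\setminus\{\lE\}$. The integer $n$ is its {\bf stamp}. A word has at most one decomposition into blocks.

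Let $Q\subseteq4^{<\om}$ consist of $\emptyset$ and of the words ending with $2$ or $3$. For $t\in Q\setminus\{\emptyset\}$, let $t^-$ be the longest proper prefix of $t$ in $Q$. For $s\prec t$ in $Q$, let $[s,t]$ be the concatenation of the blocks $\langle i,p_t(i)\rangle$, for $i=n(s),\dots,n(t)-1$. We put
$$v_t:=[t^-,t],\qquad V:=\{v_t\mid t\in Q\setminus\{\emptyset\}\}.$$

\step {\it The intervals attached to $V$.} We claim that
\begin{itemize}
\item[(V1)] $D_{vw}\subseteq D_v\subseteq[0,1]$ if $v\in V$ and $w\in V^*$;
\item[(V2)] $D_v\cap D_{v'}$ has at most one point if $v,v'\in V$ and $v\prec v'$;
\item[(V3)] $V$ is a code.
\end{itemize}
Write $t=t^-b$. As $k(t)=4^{|b|}k(t^-)+k(b)$ and $g_{p_t}=g_{v_t}\circ g_{p_{t^-}}$, formula (\ref{gp}) gives $g_{v_t}(\theta)=4^{|b|}\theta-k(b)$. Hence $D_{v_t}=4^{-|b|}\cdot[k(b),k(b)+1]$ is the $4$-adic subinterval of $[0,1]$ with address $b$. Since $D_{vw}=g_v^{-1}(D_w)$, (V1) follows by induction.

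If $v_t\prec v_{t'}$, then these words have the same first stamp, so $t^-=t'^-$. The corresponding addresses $b$, $b'$ are distinct elements of $\{0,1\}^*\{2,3\}$. Neither is a prefix of the other, which proves (V2).

Finally, suppose that $w\in vV^*\cap v'V^*$ with $v\neq v'$. One of $v$, $v'$ is a prefix of the other, and the non-degenerate interval $D_w$ lies in $D_v\cap D_{v'}$. This contradicts (V2).

\step {\it The sublanguage attached to $\Ga$.} Fix $\Ga$ and a $\Ga$-complete set $M\subseteq2^\om$. There are a relatively closed $C\subseteq P_\infty$ and a continuous surjection $f:C\to M$ such that
\begin{equation}\label{fC}
f[C\cap N_b]\in\Ga(2^\om)\qquad\mbox{for each }b\in2^{<\om}.
\end{equation}
If $\Ga=\ana$, any continuous map from $C:=P_\infty$ onto $M$ will do. Otherwise we use Theorem \ref{kur}. As $C\cap N_b$ is clopen in $C$ and $f$ is bijective, $f[C\cap N_b]$ is both $\Sig\xi$ and $\Pii\xi$ in $M$. It is therefore the intersection of $M$ with a set in $\Ga(2^\om)$, and (\ref{fC}) holds.

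For $\beta\in C$ we define $\tau_\beta\in4^\om$ by $\tau_\beta(i):=2\beta(i)+f(\beta)(i)$. Put
$$T:=\{t\in Q\mid\exists\beta\in C\ \ t\prec\tau_\beta\},\qquad W:=\{v_t\mid t\in T\setminus\{\emptyset\}\}\subseteq V.$$
A word of $Q$ which is a prefix of a word of $T$ is in $T$.

The words of $4^\om$ with infinitely many prefixes in $T$ are exactly the words $\tau_\beta$. Indeed, each $\tau_\beta$ has this property because $\beta\in P_\infty$. Conversely, write such a word digit by digit as $2\beta+\alpha$, with $\alpha,\beta\in2^\om$. Then $\beta\in P_\infty$, and there are $\beta_l\in C$ with $\beta_l\to\beta$ and $f(\beta_l)\to\alpha$. Thus $\beta\in C$ and $\alpha=f(\beta)$.

Let $\rho_n(\alpha)$ be the concatenation of the blocks $\langle i,\hat\alpha(i)\rangle$, $i\geq n$. For $s\in T$ we put
$$M_s:=\{f(\beta)\mid\beta\in C\mbox{ and }s\prec\tau_\beta\},\qquad A_{n(s)}:=\rho_{n(s)}[M_s].$$
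For the other integers $n$ we put $A_n:=\emptyset$. By the previous paragraph, $A_{n(s)}$ is the set of words $v_{t_0}v_{t_1}\dots$ such that $t_l\in T\setminus\{\emptyset\}$, $t_0^-=s$ and $t_{l+1}^-=t_l$ for all $l$.

Write $s=2b+\bar s$ digit by digit. Then $M_s=N_{\bar s}\cap f[C\cap N_b]$ is in $\Ga$, by (\ref{fC}). The map $\rho_{n(s)}$ is continuous, and it is injective on the compact set $N_{\bar s}$, because the letters $\alpha(i)$ with $i\geq|s|$ occur in $\hat\alpha$ after $p_s$. Hence every $A_n$ is in $\Ga(\Lambda^\om)$.

\step {\it The set $W^\om$ is $\Ga$-complete.} Let $P$ be the set of infinite concatenations of blocks, a $\Pii2$ subset of $\Lambda^\om$. We cut $\gamma\in P$ between two adjacent blocks whenever the second stamp is not the successor of the first one. The resulting factors are the {\bf runs} of $\gamma$.

In a word $v_{t_0}v_{t_1}\dots$ there is no cut inside a factor $v_{t_l}$. The last stamp of $v_{t_l}$ is $n(t_l)-1$ and the next stamp is $n(t_{l+1}^-)$, so there is a cut after $v_{t_l}$ if and only if $t_{l+1}^-\neq t_l$. On the other hand, $[s,t]\in W^*$ if $s\prec t$ are in $T$. Consequently $\gamma\in W^\om$ if and only if $\gamma\in P$ and
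\begin{itemize}
\item[(i)] each finite run of $\gamma$ is of the form $[s,t]$ with $s\prec t$ in $T$;
\item[(ii)] the infinite run of $\gamma$, if there is one, belongs to some $A_n$.
\end{itemize}
The failure of (i) is witnessed by finitely many blocks. So the set $Y$ of the words of $P$ satisfying (i) is closed in $P$, and $Y\in\Pii2$.

Let $K_n\supseteq A_n$ be the compact set of the words of $P$ whose stamps are $n,n+1,\dots$ Let $\mathcal S$ be the countable set of pairs $(w,n)$, where $w$ is a finite concatenation of blocks which is empty or has a last stamp different from $n-1$. The words of $wK_n$ are those made of $w$ followed by an infinite run with first stamp $n$. Thus the compact sets $wK_n$, $(w,n)\in\mathcal S$, are pairwise disjoint, and
\begin{align*}
W^\om&=\Bigl(Y\setminus\bigcup_{(w,n)\in\mathcal S}wK_n\Bigr)\ \cup\ \Bigl(Y\cap\bigcup_{(w,n)\in\mathcal S}wA_n\Bigr)\\
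&=Y\setminus\bigcup_{(w,n)\in\mathcal S}w(K_n\setminus A_n).
\end{align*}
The first line shows that $W^\om\in\Ga$ if $\Ga$ is $\ana$ or $\Sig\xi$, and the second line shows it if $\Ga=\Pii\xi$. Moreover $W^\om\cap K_0=A_0=\rho_0[M]$. As $\rho_0:2^\om\to K_0$ is continuous and injective, $M=\rho_0^{-1}(W^\om)$, and $W^\om$ is $\Ga$-complete.

\step {\it The homotheties.} We identify $\R$ with the first coordinate axis of $\R^d$, and fix a bijection $\delta:\Lambda\to\{0,5,10,15,20\}$. For $a\in\Lambda$ and $\gamma\in\Lambda^\om$ we put
$$\vp_a(q):=\frac{q+\delta(a)}{25},\qquad c(\gamma):=\sum_{i\in\om}\delta(\gamma(i))\,r_{i+1}\in[0,1).$$
Then $\vp_u$ is a homothety of ratio $r_{|u|}$, and $\vp_u(c(\gamma))=c(u\gamma)$. If $\gamma$ and $\gamma'$ first differ at the index $i$, then $|c(\gamma)-c(\gamma')|\geq(5-\frac{20}{24})\,r_{i+1}$. Hence
\begin{equation}\label{sep}
\gamma|n\neq\gamma'|n\quad\Longrightarrow\quad|c(\gamma)-c(\gamma')|>4r_n.
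\end{equation}
Our system is $(\vp_v)_{v\in V}$. For every $q\in\R^d$ the points $\vp_{v_0\dots v_l}(q)$ converge to $c(v_0v_1\dots)$. So, whatever the seed, the subsystem indexed by $W$ has the limit set $c[W^\om]$. This set is $\Ga$-complete, since $c$ is continuous and injective. It only remains to find seeds on which $(\vp_v)_{v\in V}$ satisfies the open set condition.

\step {\it The invariant surfaces.} We begin with (a), for $d=3$. Given $\gamma\in\Lambda^\om$ and $\theta\in\R$, let $y\mapsto G(\gamma,\theta,y)$ be the continuous function on $(0,1]$ such that
$$G(\gamma,\theta,y)=h(g_{\gamma|n}(\theta))\qquad\mbox{if }n\geq0\mbox{ and }2r_{n+1}\leq y\leq r_n,$$
and which is affine on each interval $[r_n,2r_n]$, $n\geq1$. It has the following properties.
\begin{itemize}
\item[(G1)] $G$ is continuous and strictly increasing in $\theta$.
\item[(G2)] $G(u\gamma,\theta,r_{|u|}\,y)=G(\gamma,g_u(\theta),y)$.
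\item[(G3)] If $|c(\gamma)-c(\gamma')|\leq2y$, then $G(\gamma,\theta,y)=G(\gamma',\theta,y)$.
\item[(G4)] The map $y\mapsto yG(\gamma,\theta,y)$, extended by $0$ at $0$, is $5$-Lipschitz on $[0,1]$.
\end{itemize}
The first two are read off the definition. For (G3), choose $n\geq0$ with $2r_{n+1}\leq y\leq2r_n$. Then $G(\gamma,\theta,y)$ depends on $\gamma$ only through $\gamma|n$, and $\gamma|n=\gamma'|n$ by (\ref{sep}). For (G4), note that $|G|<1$, and that $y\,|\partial G/\partial y|\leq2r_n\cdot2/r_n=4$ on $(r_n,2r_n)$.

Let $Z$ be the closure of $V^\om$ in $\Lambda^\om$. It is compact, and $vZ\subseteq Z$ for $v\in V$. Put
$$\Delta_\gamma:=\{(x,y)\in\R^2\mid|x-c(\gamma)|\leq y\leq1\},\qquad\Omega:=\bigcup_{\gamma\in Z}\Delta_\gamma.$$
By (G3) we can define $H_\theta:\Omega\to\R$ by
$$H_\theta(x,y):=y\,G(\gamma,\theta,y)\qquad\mbox{if }\gamma\in Z\mbox{ and }(x,y)\in\Delta_\gamma,$$
with the value $0$ if $y=0$. This function is Lipschitz. Indeed, let $(x,y)\in\Delta_\gamma$ and $(x',y')\in\Delta_{\gamma'}$, and put $y'':=\min(1,\max(y,y')+|x-x'|)$. Then $|c(\gamma)-c(\gamma')|\leq2y''$, so (G3) and (G4) give
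$$|H_\theta(x,y)-H_\theta(x',y')|\leq5(y''-y)+5(y''-y')\leq10|x-x'|+5|y-y'|.$$

\step {\it The seed.} For a compact interval $D$ we put
$$X(D):=\{(p,H_\theta(p))\mid p\in\Omega,\ \theta\in D\}\subseteq\R^3,\qquad X:=X([0,1]).$$
The set $\Omega$ is the region between the graphs of $x\mapsto{\rm dist}(x,c[Z])$ and $x\mapsto1$, over the interval $[\min c[Z]-1,\max c[Z]+1]$. The first function is smaller than the second one inside this interval, so $\Omega$ is a $2$-ball by Lemma \ref{lens}. By (G1), $X$ is the region between the graphs of $H_0$ and $H_1$, and $H_0<H_1$ where $y>0$. A second application of Lemma \ref{lens} shows that $X$ is a $3$-ball.

\step {\it The open set condition.} Let $v\in V$, $\gamma\in Z$, $(x,y)\in\Delta_\gamma$ and $\theta\in[0,1]$. Write $(x',y',z'):=\vp_v(x,y,H_\theta(x,y))$. Then $x'-c(v\gamma)=r_{|v|}(x-c(\gamma))$ and $y'=r_{|v|}\,y$, so that $(x',y')\in\Delta_{v\gamma}\subseteq\Omega$. By (G2), $z'=H_{\theta'}(x',y')$ with $\theta':=g_v^{-1}(\theta)\in D_v$. Together with (V1), this gives
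$$\vp_v[X]\subseteq X(D_v)\subseteq X.$$
In particular $\vp_v[\Int X]\subseteq\Int X$. It is now enough to see that $\vp_v[X]\cap\vp_{v'}[X]$ has empty interior when $v\neq v'$.

Suppose that one of the two words is a prefix of the other. By (G1) and (V2), the part of $X(D_v)\cap X(D_{v'})$ where $y>0$ lies in the graph of a single function $H_\theta$. So this intersection has empty interior.

Otherwise $v|n\neq v'|n$, where $n:=\min(|v|,|v'|)$. The first coordinate of a point of $\vp_v[X]$ is within $r_n$ of $c[N_v]$, and similarly for $v'$. By (\ref{sep}) the two pieces are disjoint.

\step {\it The density of the seed.} Let $0<r\leq R:=r_{m_0-1}$, and let $N$ be the integer with $r_{N-1}<r\leq r_{N-2}$. Then $N>m_0$. Let $n$ be the largest integer with $m_n<N$. As $r\leq r_{N-2}\leq r_{m_n-1}$, the inequality (\ref{mn}) applies to $r$ and $n$.

Let $\gamma\in Z$ and $l\leq N$. We can write $\gamma|l=wu$, where $w\in V^*$ and $u$ is a prefix of a word of $V$. The letters of $u$ different from $\lE$ end blocks of length at most $N$ with distinct stamps, so there are at most $n+1$ of them. By (V1) we have $g_w([0,1])\supseteq[0,1]$, and thus $g_{\gamma|l}([0,1])\supseteq g_u([0,1])$. Hence $h(g_{\gamma|l}(1))-h(g_{\gamma|l}(0))\geq\varepsilon_{n+1}$. Taking convex combinations, we get
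\begin{equation}\label{width}
G(\gamma,1,y)-G(\gamma,0,y)\geq\varepsilon_{n+1}\qquad\mbox{if }r_N\leq y\leq1.
\end{equation}

Now let $q=(x,y,H_\theta(x,y))\in X$, with $\gamma\in Z$, $(x,y)\in\Delta_\gamma$ and $\theta\in[0,1]$. Put $\lambda:=r/25$, so that $r_N<\lambda\leq1/25$. The triangle $\Delta_\gamma$ contains the square $[c(\gamma)-\frac14,c(\gamma)+\frac14]\times[\frac12,1]$. The homothety with centre $(x,y)$ and ratio $2\lambda$ maps this square onto a square $S\subseteq\Delta_\gamma$ of side $\lambda$. Each $p'=(x',y')\in S$ satisfies
$$y'\geq\lambda,\quad|x'-x|\leq3\lambda,\quad|y'-y|\leq2\lambda,\quad|H_\theta(p')-H_\theta(x,y)|\leq10\lambda,$$
the last inequality by (G4). By (\ref{width}), the interval $[H_0(p'),H_1(p')]$ has a subinterval of length $\lambda\varepsilon_{n+1}<2\lambda$ containing $H_\theta(p')$. The corresponding points of $X$ are within $12\lambda<r$ of $q$. They are interior to $X$ unless $p'\in\partial S$ or they lie on the graph of $H_0$ or $H_1$. By Fubini's theorem and (\ref{mn}),
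$$\vol(B(q,r)\cap\Int X)\geq\varepsilon_{n+1}\lambda^3\geq\eta(r)\,r^3.$$

For $d>3$ we use the $d$-ball $X\times[0,1]^{d-3}$. Each $\vp_v$ multiplies the last $d-3$ coordinates by $r_{|v|}$, so the open set condition persists. Every point of $[0,1]^{d-3}$ lies in a subcube of side $\lambda$, so the lower bound becomes $\varepsilon_{n+1}\lambda^d\geq\eta(r)\,r^d$. This proves (a).

\step {\it The planar seed.} Let $d=2$, and consider the open subset $O:=(0,1)\setminus\bigcup_{a\in\Lambda}\vp_a([0,1])$ of the axis. It has length $4/5$. The sets $\vp_u[O]$, $u\in\Lambda^{<\om}$, are pairwise disjoint and have total length $1$, so their union is dense in $[0,1]$.

Choose distinct points $x_l\in O$, $l\in\om$, and a map $j:\om\to\om$ such that $\{x_l\mid j(l)=k\}$ is dense in $O$ for each $k$. Then choose inductively pairwise disjoint closed Euclidean discs $E_l\subseteq O\times[0,1]$, with radii tending to $0$, such that $E_l$ is tangent to the axis at $x_l$. This is possible because the earlier discs do not contain $x_l$. The discs $\vp_u[E_l]$, for $(u,l)\in\Lambda^{<\om}\times\om$, are pairwise disjoint, and only finitely many of them have a diameter above any given positive number. We put
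$$X:=[0,1]\ \cup\ \bigcup\ \{\vp_{wu}[E_l]\mid w\in V^*,\ u\in\Lambda^{<\om},\ j(l)=|u|\}.$$
This set is compact and connected. It is a finite union of arbitrarily small continua: cut $[0,1]$ into short segments, attach to each of them the small discs touching it, and subdivide the finitely many other discs. So $X$ is locally connected.

A point of $X$ off the axis has a neighbourhood meeting only one disc. Hence $\Int X$ is the union of the interiors of the discs. The discs with $w=\emptyset$ already touch a dense subset of $[0,1]$, so $X$ is the closure of $\Int X$.

Clearly $\vp_v[X]\subseteq X$ for $v\in V$. Suppose that $\vp_v[\Int X]$ meets $\vp_{v'}[\Int X]$. Then $vwu=v'w'u'$ for some $w,w'\in V^*$ and some words $u,u'$ with $|u|=j(l)=|u'|$, for a common index $l$. Thus $vw=v'w'$, and $v=v'$ by (V3). This proves (b).\hfill$\square$

\bigskip
The interior of the seed in (b) has infinitely many components. The next result shows that this cannot be avoided. It does not assume that the maps are conformal.

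\begin{theorem}\label{plane}
Let $J$ be the limit set of a system satisfying the open set condition on a seed $X\subseteq\R^2$.\smallskip

\noindent (a) If $\Int X$ has finitely many components, then $J\in\Pii5$.\smallskip

\noindent (b) If $X$ is a $2$-ball, then $J\in\Pii3$.
\end{theorem}

The use of planarity to prove that an analytic set is Borel is classical. Examples are the theorem of Mazurkiewicz on accessible points \cite{Maz36} and the work of Becker and Pol on path components \cite{BP01}. The first step below is a relative of Moore's triod theorem \cite{Moo28}, for a weak form of accessibility.

\medskip\noindent{\bf Proof.} If $U\subseteq\R^2$ is open, let $a(U)$ be the set of points $x$ such that, for each $\varepsilon>0$, $x$ lies in the closure of a connected open subset of $U$ of diameter less than $\varepsilon$.

\step {\it If $U_0,U_1,U_2$ are pairwise disjoint connected open sets, then $a(U_0)\cap a(U_1)\cap a(U_2)$ has at most two points.}

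Suppose that it contains distinct points $x_0,x_1,x_2$. None of them is in any $U_i$, since $U_i$ misses the closures of the two other sets. Take pairwise disjoint closed discs $B_j$ centred at the points $x_j$. For $i,j<3$ there is a connected open set $U_{ij}\subseteq U_i\cap B_j$ whose closure contains $x_j$. Let $T_i\subseteq U_i$ be a connected finite union of segments meeting $U_{i0}$, $U_{i1}$ and $U_{i2}$. Let $B'_j\subseteq B_j$ be a closed disc centred at $x_j$ which misses $T_0\cup T_1\cup T_2$.

The set $U_{ij}$ meets both $T_i$ and $B'_j$. So it contains a polygonal arc $L_{ij}$ joining these two sets and meeting them only at its endpoints. As $L_{ij}\subseteq U_i\cap B_j$, the nine arcs are pairwise disjoint, and $L_{ij}$ misses $T_{i'}$ for $i'\neq i$ and $B'_{j'}$ for $j'\neq j$. We extend $L_{ij}$ to $x_j$ along a radius of $B'_j$. The extended arcs and the sets $T_i$ form a finite plane graph. Contracting each $T_i$ to a point shows that this graph has $K_{3,3}$ as a minor, which is impossible.

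\step If $U$ has finitely many components, then $a(U)$ is the union of the sets $a(U')$, where $U'$ ranges over these components. Hence $a(U_0)\cap a(U_1)\cap a(U_2)$ is finite whenever $U_0,U_1,U_2$ are pairwise disjoint open sets with finitely many components.

\step We prove (a). For $\sigma\in I^{<\om}$, put $U_\sigma:=\vp_\sigma[\Int X]$ and $X_\sigma:=\vp_\sigma[X]$. The set $U_\sigma$ is open by invariance of domain. It has finitely many components, and its closure is $X_\sigma$. For each $n$, the sets $U_\sigma$ with $|\sigma|=n$ are pairwise disjoint. We put
$$S_\sigma:=\bigcap_{m\in\om}\ \bigcup_{\tau\in I^m}X_{\sigma\tau}\ \in\Pii3,\qquad J':=\bigcap_{n\in\om}\ \bigcup_{\sigma\in I^n}S_\sigma\ \in\Pii5.$$
Note that $S_{\sigma i}\subseteq S_\sigma\subseteq X_\sigma$ and $\vp_\sigma[J]\subseteq S_\sigma$. In particular $J\subseteq J'$.

A point of $X_{\sigma\tau}$ lies in the closure of a component of $U_{\sigma\tau}\subseteq U_\sigma$, and the diameter of $U_{\sigma\tau}$ tends to $0$ as $|\tau|\to\infty$. Thus $S_\sigma\subseteq a(U_\sigma)$. Let $E$ be the set of points belonging to $S_\sigma$ for three distinct words $\sigma$ of the same length. By the previous step, $E$ is countable.

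If $x\in J'\setminus E$, then $\{\sigma\mid x\in S_\sigma\}$ is a tree with one or two nodes on each level. It has an infinite branch by K\"onig's lemma, so $x\in J$. Therefore $J$ is obtained by removing a countable set from $J'$, and $J\in\Pii5$.

\step We prove (b). Each $X_\sigma$ is now a $2$-ball with interior $U_\sigma$. Every point of the closed unit disc lies in the closure of arbitrarily small connected open subsets of the open disc. By uniform continuity, $X_\sigma\subseteq a(U_\sigma)$. So the proof of (a) works with $X_\sigma$ in place of $S_\sigma$. It shows that $J$ is obtained by removing a countable set from the $\Pii3$ set $\bigcap_n\bigcup_{\sigma\in I^n}X_\sigma$.\hfill$\square$

\begin{Rem}
The strong open set condition, which asks in addition that $J$ meets $\Int X$, does not make $J$ Borel either. In Theorem \ref{main}(a), take a subsystem with a $\ana$-complete limit set $J$, and add a homothety mapping $X$ into $\Int X\cap\{y>1/2\}$. The open set condition persists, since the other pieces lie in $\{y\leq1/25\}$. The new limit set meets $\Int X$, and its intersection with $\{y=0\}$ is $J$.
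\end{Rem}

\section{Concluding remarks and open questions}

For self-similar sets, the open set condition is often stated with an arbitrary non-empty bounded open set $U$ in place of the interior of a connected seed \cite{Hut81,Mor96}. With this definition our examples work already on the line. Indeed, put $U:=\bigcup_{w\in V^*}\vp_w[O]\subseteq\R$. The sets $\vp_v[U]$, $v\in V$, are pairwise disjoint subsets of $U$, by (V3). So an infinitely generated self-similar subset of $\R$ satisfying this condition can be non-Borel, or of any Borel rank $\xi\geq3$.

The complexity of our examples does not come from a slow decay of the contraction ratios. We have $|v_t|>m_{n(t)-1}\geq n(t)$, and $t\mapsto n(t)$ is injective. Hence the $s$-th powers of the ratios have a finite sum for every $s>0$.

Two questions remain in the plane. We do not know whether the class $\Pii5$ is optimal in Theorem \ref{plane}(a), in particular for conformal maps. Nor do we know whether the seed in Theorem \ref{main}(b) can be chosen with the density bound of Theorem \ref{main}(a).

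\end{document}
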